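\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lemma}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{cor}[teo]{Corollary}
\theoremstyle{definition}
\newtheorem{dfnz}[teo]{Definition}
\theoremstyle{remark}
\newtheorem{Remark}[teo]{Remark}
\def\R{\mathbb R}
\def\TT{\mathbb T}
\def\HH{\mathcal H}
\def\eps{\varepsilon}
\def\wt{\widetilde}

\begin{document}

\title{Motion by Curvature of Triods in Every Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that three rectifiable curves joining a common point to three fixed points of $\R^n$ can be evolved by curvature for all times, and that the evolution converges exponentially to the Steiner minimal connection. We assume no embeddedness, no convexity and no lower bound on the lengths. The singular times have zero $\HH^{1/2}$--measure. The last of them and the speed of convergence are estimated in terms of the endpoints and of the radius of a ball containing the initial curves, and of nothing else.
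\end{abstract}

\section{Introduction}

This paper concerns the global behavior of a {\em triod} moving by curvature in $\R^n$, $n\ge2$. A triod consists of three curves which join three fixed points $P^1,P^2,P^3$ to a movable junction $O$. The motion is the gradient flow of the total length, and it forces the curves to meet at $120$ degrees (the Herring condition). In the plane it is the basic model of grain boundary motion. In any dimension its natural target is the Steiner minimal connection of the endpoints.

Short time existence goes back to Bronsard and Reitich~\cite{BR}, and the study of singularities to Mantegazza, Novaga and Tortorelli~\cite{MNT}. Magni, Mantegazza and Novaga~\cite[Theorem~1.1]{MMN} then proved the following alternative. For a smooth {\em embedded} triod in a {\em strictly convex planar} domain, with endpoints on the boundary, either the inferior limit of the length of a curve is zero at the maximal time of smooth existence, or the flow is smooth forever and converges to the Steiner triod.

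The later theory of embedded planar networks includes the analysis of collapsing curves~\cite{MNP,MNPS}, restarting theorems~\cite{INS,LMPS} and stability of minimal networks~\cite{PP}. Less is known in $\R^n$. G\"o{\ss}wein, Menzel and Pluda~\cite{GMP} proved well--posedness up to a time at which a length degenerates or the curvature blows up. Schulze and White~\cite{SW} constructed global Brakke flows with triple junctions, which are not known to remain triods. Outside the embedded planar case one has to expect blow--up of the curvature: loops contract to cusps, and embedded closed space curves can develop Type~II singularities~\cite{Sun}.

We remove from the convergence statement of~\cite{MMN} the assumptions on dimension, embeddedness, smoothness, convexity and lengths, and we make it uniform in the initial triod. To do so we work with {\em generalized flows} (Definition~\ref{defgen}). Such a flow is a triod with square integrable curvature, moving by curvature, outside a negligible set of {\em singular times}. Across those times it satisfies Brakke's inequality and moves continuously in the sense of currents. It agrees with the smooth flow as long as the latter exists. A curve may shrink to its endpoint, and this alone does not make a time singular.

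Let $\TT_*$ be the Steiner connection, $L_*$ its length and $\ell_*$ the length of its shortest segment. We denote by $\mathrm{dist}(\TT,\TT_*)$ the largest $H^2(0,1)$--distance between corresponding curves, parametrized with constant speed.

\begin{teo}\label{main}
Let $n\geq2$, let $P^1,P^2,P^3\in\R^n$ be distinct, and let $\TT_0$ be any rectifiable triod with these endpoints, contained in a closed ball of radius $\rho$. Then there exists a generalized flow starting from $\TT_0$. Every such flow has the following properties, where $C$ is an absolute constant.
\begin{enumerate}
\item[(i)] The singular times form a subset of $(0,C\rho^2)$ of zero $\HH^{1/2}$--measure. If $\TT_0$ is of class $H^2$ and satisfies the Herring condition, the flow is unique up to the first singular time, even if curves collapse before it.
\item[(ii)] At every nonsingular time $t>\rho^2/2$ the total length satisfies
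$$
L(t)\le \frac{6\rho\, t}{2t-\rho^2}\,.
$$
\item[(iii)] For every $t\ge C\rho^2$,
$$
\mathrm{dist}(\TT_t,\TT_*)\le C L_*\exp\Bigl(-\frac{t-C\rho^2}{32L_*^2}\Bigr)\,.
$$
\item[(iv)] If the angles of the triangle $P^1P^2P^3$ are all less than $120$ degrees, then $\TT_t$ is smooth and embedded, with lengths at least $\ell_*/2$, for all
$$
t\ge t_*=C\rho^2+32L_*^2\log(CL_*/\ell_*)\,.
$$
If the angle at $P^i$ exceeds $120$ degrees, then $O(t)=P^i$ for all $t\ge t_*$, where now $t_*$ is a time depending only on $\rho$ and on the endpoints.
\end{enumerate}
\end{teo}

The theorem adds information also in the setting of~\cite{MMN}. The convergence there is uniform over all the initial triods in the domain, however long they are, and the alternative is decided within a time known in advance.

\begin{cor}\label{cor}
Let $[0,T)$ be the maximal interval of existence of a smooth flow as in~\cite{MMN}, or of a smooth flow of triods in $\R^n$ as in~\cite{GMP}. In the first case of (iv), either $T\le t_*$ or $T=+\infty$. In the second case, $T\le t_*$.
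\end{cor}

The waiting time in (ii) is optimal, hence the one in (iii) is optimal up to the constant. Singular times cannot be excluded.

\begin{prop}\label{sharp}
(a) For every $t\in(0,\rho^2/2)$ there are smooth flows of embedded planar triods in the disk of radius $\rho$, with the same endpoints, for which $L(t)$ is arbitrarily large.\\
(b) There is a smooth immersed planar triod, satisfying the Herring condition, all of whose generalized flows have a singular time.
\end{prop}

The proof uses no classification of blow--ups. We approximate the flow by lifting the curves to {\em ramps}, as Altschuler and Grayson~\cite{AG} and Deckelnick~\cite{Deck} did for a single curve. We also add at the junction a small drag, of the kind considered in~\cite{ELM}. The resulting problem has global smooth solutions. They satisfy the inequality $E'\le CE^3$ for the squared $L^2$ norm of the curvature, which is due to~\cite{MNT} for planar triods with lengths bounded from below. Here it holds with an absolute constant, uniformly in the approximation and in the lengths. Two facts are responsible for this: each curve has an end where the curvature vanishes, and three nearly parallel unit vectors cannot have a small sum. The same facts give uniqueness through the collapse of a curve. The bound on the singular times then follows the argument of Leray and Scheffer for the Navier--Stokes equations~\cite{Leray,Sch}. The length bound comes from a test function modeled on Brakke's spherical barriers~\cite{Brakke}. For a different kind of regularity after a waiting time, for planar graphs, see~\cite{ST}.

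We do not prove that the flow is unique after a singular time, nor that a smooth initial triod has only finitely many singular times.

\section{Definitions and Preliminary Results}

The distinct points $P^1,P^2,P^3\in\R^n$ are fixed throughout. We orient each curve from its endpoint towards the junction.

\begin{dfnz}
A {\em triod} $\TT$ is a triple of rectifiable curves $\gamma^i:[0,L^i]\to\R^n$, parametrized by arclength, with $\gamma^i(0)=P^i$ and $\gamma^1(L^1)=\gamma^2(L^2)=\gamma^3(L^3)=O$. We allow $L^i=0$, which can hold for at most one index. The triod is {\em balanced} if its curves are of class $H^2$ and there are vectors $e^i$ such that
$$
e^1+e^2+e^3=0\,,\qquad e^i=\gamma^i_s(L^i)\ \text{ if }L^i>0\,,\qquad |e^i|\le1\ \text{ if }L^i=0\,.
$$
\end{dfnz}

If all lengths are positive, this is the Herring condition. If $L^3=0$, it says that the other two curves meet at $P^3$ with an angle of at least $120$ degrees. We write
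$$
\tau=\gamma_s\,,\qquad k=\gamma_{ss}\,,\qquad L=L^1+L^2+L^3\,,\qquad E=\int_\TT|k|^2\,ds\,,
$$
where $\int_\TT$ is the sum of the integrals along the three curves. The convex function $x\mapsto\sum_i|x-P^i|$ has a unique minimizer $O_*$, and $\TT_*$ consists of the segments from the points $P^i$ to $O_*$. A triod made of segments is balanced exactly when $0$ is a subgradient of this function at $O$, that is, when it equals $\TT_*$.

\begin{lemma}\label{basic}
If $\TT$ is balanced and $\varphi\in C^2(\R^n)$, then
\begin{equation}\label{firstvar}
\int_\TT\langle\nabla\varphi,k\rangle\,ds\le-\int_\TT \nabla^2\varphi(\tau,\tau)\,ds+\sum_{i=1}^3|\nabla\varphi(P^i)|\,.
\end{equation}
Moreover, $LE\le1/4$ implies $L\le2L_*$.
\end{lemma}

\begin{proof}
The integral of $\partial_s\langle\nabla\varphi,\tau\rangle$ along $\gamma^i$ is $\langle\nabla\varphi(O),e^i\rangle-\langle\nabla\varphi(P^i),\xi^i\rangle$, where $\xi^i=\tau^i(0)$ if $L^i>0$ and $\xi^i=e^i$ otherwise. Summing over $i$ gives~\eqref{firstvar}. If $LE\le1/4$, then $|\tau^i-e^i|\le\int_\TT|k|\,ds\le1/2$, so
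$$
L\le\sum_i\langle O-P^i,e^i\rangle+\frac L2=\sum_i\langle O_*-P^i,e^i\rangle+\frac L2\le L_*+\frac L2\,.\qedhere
$$
\end{proof}

\begin{dfnz}\label{defstrong}
A family of balanced triods $\TT_t$, with $t$ in an interval, is a {\em strong solution} if on every compact subinterval the following hold.
\begin{itemize}
\item The functions $L^i$ and $O$ belong to $W^{1,4}$, and $E$ is bounded.
\item Each $\gamma^i$ is continuous on $\{0\le s\le L^i(t)\}$, and $\gamma^i_t,\gamma^i_{sss}\in L^2(Q^i)$, where $Q^i=\{(s,t):0<s<L^i(t)\}$.
\item In $Q^i$ we have
\begin{equation}\label{eqn}
\gamma^i_t=k^i+b^i\tau^i\,,\qquad b^i(s,t)=\int_0^s|k^i|^2\,ds'\,,
\end{equation}
and $k^i(0,t)=0$ for almost every $t$ with $L^i(t)>0$.
\end{itemize}
\end{dfnz}

The tangential term in~\eqref{eqn} only keeps the parametrization by arclength, so smooth flows with fixed endpoints are strong solutions. By interpolation, $\tau^i$ is continuous in $(s,t)$ where $L^i(t)>0$. Differentiating $\gamma^i(L^i(t),t)=O(t)$ gives $(L^i)'=\langle O',e^i\rangle-\int_{\gamma^i}|k|^2ds$ almost everywhere. On $\{L^i=0\}$ all the terms of this identity vanish almost everywhere. Hence
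\begin{equation}\label{Lprime}
L'=-E\,.
\end{equation}

We shall use the following result~\cite[Theorems~1.1 and~1.2]{GMP}. Let $p\in(3,6]$. A triod of class $H^2$ in $\R^n$, with positive lengths and satisfying the Herring condition, has a maximal flow by curvature. This flow is unique up to reparametrization among those locally of class $W^{1,2}_p$, and its constant speed parametrization is smooth for positive times. If the maximal time is finite, then a length has inferior limit zero or $E$ is unbounded.

For a strong solution $\sup|k|^4\le4E\int_{\TT_t}|k_s|^2ds$, which is locally integrable in time. So, while the three lengths are positive, the constant speed parametrization is locally in $W^{1,2}_4$. It is therefore {\em smooth} in the interior of any such time interval.

\begin{dfnz}\label{defgen}
A {\em generalized flow} starting from a triod $\TT_0$ consists of a relatively open set $J\subset[0,+\infty)$ of full measure, which contains $0$ if and only if $\TT_0$ is balanced, and of triods $\TT_t$, $t\in J$, with $L$ bounded and $E$ integrable, such that:
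\begin{enumerate}
\item[(G1)] $\TT_t$ is a strong solution on each component of $J$, and $E(t)\to+\infty$ as $t$ increases to the right end of a bounded component;
\item[(G2)] for $t_1<t_2$ in $J\cup\{0\}$ and every smooth function $\varphi(x,t)\ge0$,
$$
\int_{\TT_{t_2}}\varphi\,ds-\int_{\TT_{t_1}}\varphi\,ds\le\int_{t_1}^{t_2}\!\!\int_{\TT_t}\bigl(\varphi_t+\langle\nabla\varphi,k\rangle-\varphi|k|^2\bigr)\,ds\,dt\,;
$$
\item[(G3)] for the same times, every smooth $1$--form $\alpha$ and each oriented path $c_t=\gamma^i_t-\gamma^l_t$ joining two endpoints,
$$
\int_{c_{t_2}}\alpha-\int_{c_{t_1}}\alpha=\int_{t_1}^{t_2}\!\!\int_{c_t}d\alpha(k,\cdot)\,dt\,.
$$
\end{enumerate}
The {\em singular times} are the elements of $S=(0,+\infty)\setminus J$.
\end{dfnz}

We first show that strong solutions are unique, whether or not curves collapse.

\begin{prop}\label{unique}
Two strong solutions which coincide at some time coincide at all later times at which both are defined.
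\end{prop}

\begin{proof}
Let $\gamma$ and $\wt\gamma$ coincide at $t=0$. It suffices to prove that they coincide for a short time. In this proof $C$ may depend on the two solutions. Set
$$
m_i=\min\{L^i,\wt L^i\}\,,\qquad d_i=L^i-\wt L^i\,,\qquad d=\max_i|d_i|\,,\qquad U^i=\gamma^i-\wt\gamma^i\ \text{ on }[0,m_i]\,,
$$
$$
F=\sum_i\int_0^{m_i}|U^i|^2ds\,,\qquad G=\sum_i\int_0^{m_i}|U^i_s|^2ds\,,\qquad u^2=\sum_i|U^i(m_i)|^2\,.
$$
As $U^i(0)=0$, we have $u^2\le2\sqrt{FG}$. Let $M$ be the sum of the $L^2$ norms of $k_s$ and $\wt k_s$ on the two triods, so that $M^2$ is integrable in time. The curvatures vanish at $s=0$, hence $|k|,|\wt k|\le CM$.

Subtracting the equations, $U_t=U_{ss}+bU_s+(b-\wt b)\wt\tau$. Here $b\le E$, and
$$
b-\wt b=\int_0^s\langle k+\wt k,U_{ss}\rangle\,ds'=\langle k+\wt k,U_s\rangle-\int_0^s\langle k_s+\wt k_s,U_s\rangle\,ds'
$$
has $L^2$ norm at most $CM\sqrt G$. Therefore, for almost every $t$,
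\begin{equation}\label{Fprime}
F'\le-2G+C\Bigl(1+M+\sum_i|m_i'|\Bigr)\sqrt{FG}+2B\,,\qquad B=\sum_{i:\,m_i>0}\langle U^i,U^i_s\rangle(m_i)\,.
\end{equation}

To estimate $B$, let $\kappa$ be the maximum over $i$ of the total curvature of the part $\{s\geq m_i\}$ of the longer of $\gamma^i,\wt\gamma^i$. Then $\kappa\le CMd$ and $\kappa\le C\sqrt d$. In particular $\kappa\le1/100$ for a short time. Set $X=O-\wt O$ and $a_i=|e^i-\wt e^i|$. Let $f_i=e^i$ if $d_i\ge0$ and $f_i=\wt e^i$ otherwise, so that $|f_i|=1$ when $d_i\neq0$. We have
\begin{equation}\label{Xeq}
|X-U^i(m_i)-d_if_i|\le|d_i|\kappa\,,\qquad
\langle d_if_i,e^i-\wt e^i\rangle=|d_i|\bigl(1-\langle e^i,\wt e^i\rangle\bigr)\ge\tfrac12|d_i|a_i^2\,.
\end{equation}
Moreover $|U^i_s(m_i)-(e^i-\wt e^i)|\le\kappa$ if $m_i>0$, while $U^i(m_i)=0$ if $m_i=0$. Since $\sum_i\langle X,e^i-\wt e^i\rangle=0$, it follows that
$$
B\le\sum_i\Bigl(-\tfrac12|d_i|a_i^2+|d_i|\kappa a_i+\kappa|U^i(m_i)|\Bigr)\le-\frac14\sum_i|d_i|a_i^2+3d\kappa^2+2\kappa u\,.
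$$
If $d\le100u$, this gives $B\le5\kappa u\le CMu^2$.

Suppose instead that $d>100u$. By~\eqref{Xeq}, $|X-d_if_i|\le d/50$ for every $i$. Hence $|d_i|\ge24d/25$, and each $f_i$ lies within $1/24$ of one of the vectors $\pm X/|X|$. A sum of three signs is odd, so $|\sum_if_i|\ge7/8$. On the other hand $|\sum_if_i|=|\sum_i(f_i-e^i)|\le\sum_ia_i$. Thus $\sum_ia_i^2>1/4$, and
$$
B\le-\tfrac{3}{50}\,d+5\cdot10^{-4}d<0\,.
$$

In both cases~\eqref{Fprime} yields $F'\le C(1+M^2+\sum_i|m_i'|^2)F$, so $F=0$ by Gronwall's lemma. Then $u=B=0$. This excludes the second case, hence $d=0$.
\end{proof}

We now introduce the approximating problem. For $\eps\in(0,1)$ we look for maps $u^i:[0,1]\times[0,+\infty)\to\R^n$ such that
\begin{equation}\label{approx}
\begin{cases}
\ u^i_t=\dfrac{u^i_{xx}}{\eps^2+|u^i_x|^2}\,,\qquad u^i(0,t)=P^i\,,\qquad u^i(1,t)=O(t)\,,\\[3mm]
\ \eps\,O'(t)=-\displaystyle\sum_{i=1}^3\frac{u^i_x(1,t)}{\sqrt{\eps^2+|u^i_x(1,t)|^2}}\,.
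\end{cases}
\end{equation}
An initial datum is {\em admissible} if its three maps are smooth, are affine near $x=0$ and $x=1$, satisfy the boundary conditions in the first line, and make the sum in the second line vanish. We do not require $u^i_x\ne0$.

The lifted curves $\Gamma^i=(\eps x,u^i)$ are regular curves in $\R\times\R^n$. When dealing with~\eqref{approx}, the symbols $s,\tau,k,L^i,L$ refer to them. We write $\nabla$ for the normal part of $\partial_s$ along these curves, $\Pi$ for the projection onto $\R^n$, and $v=(0,O')$. Then $\Gamma_t=\Gamma_{xx}/|\Gamma_x|^2=k+\lambda\tau$ for some function $\lambda$, and the usual computations give
\begin{equation}\label{evol}
\partial_t\,ds=(\lambda_s-|k|^2)\,ds\,,\qquad\tau_t=\nabla k+\lambda k\,,\qquad (k_t)^\perp=\nabla^2k+\lambda\nabla k+|k|^2k\,.
\end{equation}
At $x=0$ we have $k=0$ and $\lambda=0$. At $x=1$,
\begin{equation}\label{bc}
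v=k^i+\lambda^i\tau^i\,,\qquad\eps O'=-\sum_i\Pi\tau^i\,,\qquad\sum_i\lambda^i=-\eps|v|^2\,,\qquad|v|\le3/\eps\,.
\end{equation}

\begin{lemma}\label{global}
For every admissible datum, Problem~\eqref{approx} has a smooth solution for all times.
\end{lemma}

\begin{proof}
The equation for $O$ involves only first derivatives of the $u^i$. Freezing its right side and the coefficients, we get three linear Dirichlet problems. Schauder theory~\cite[Chapter~IV]{LSU} and the contraction principle then give a solution in $C^{2+\alpha,1+\alpha/2}$, for a time depending on $\eps$ and on the $C^{2+\alpha}$ norm of the datum. It is smooth, since an admissible datum is stationary near both ends and so satisfies all compatibility conditions. It remains to bound this norm on bounded time intervals. Here constants may depend on $\eps$.

Fix one curve, and let $H=\partial_t-\partial_s^2-\lambda\partial_s$. Let $w=\eps/|\Gamma_x|>0$ be the first component of $\tau$. By~\eqref{evol} and~\eqref{bc},
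$$
Hw=|k|^2w\,,\qquad w_s=0\ \text{ at }x=0\,,\qquad w_s=-\lambda w\ \text{ at }x=1\,.
$$
Let $r(x,t)$ be the length of the arc from $\Gamma(x,t)$ to the junction. Then $r_s=-1$, $r(0,t)\ge\eps$ and
$$
Hr=\lambda(1,t)-\int_x^1|k|^2\,|\Gamma_x|\,dx'\le3/\eps\,.
$$
Choose a smooth nondecreasing function $\psi$ with $\psi'(0)=1+3/\eps$ and $\psi'=0$ on $[\eps,+\infty)$. The function $g=\log w-\psi(r)$ satisfies $Hg\ge-C$, with $g_s=0$ at $x=0$ and $g_s\ge1$ at $x=1$. By the minimum principle, $\min g(\cdot,t)\ge\min g(\cdot,0)-Ct$. So $w$ is bounded away from zero, that is, $u_x$ is bounded.

Where $k\neq0$ we have $H|k|\le|k|^3$. Hence, as in~\cite{AG}, the ratio $|k|/w$ obeys the maximum principle. It vanishes at $x=0$, and it is bounded at $x=1$, where $|k|\le|v|$. Thus it is bounded. The first component of $\Gamma_t$ is zero, so $|\lambda|\le|k|/w$. It follows that $u_t$ and $u_{xx}$ are bounded. Then $u_x$ and $O'$ are H\"older continuous, and the Schauder estimates give the required bound.
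\end{proof}

For a solution of~\eqref{approx} we set
$$
E=\sum_i\int_{\Gamma^i}|k|^2ds+\eps|v|^2\,,\qquad D=\sum_i\int_{\Gamma^i}|\nabla k|^2ds\,,\qquad K=\max_i\max_{\Gamma^i}|k|\,.
$$

\begin{lemma}\label{energy}
We have $L'=-E$ and
\begin{equation}\label{Kv}
K^4\le4ED\,,\qquad K^2\le LD\,,\qquad|v|\le3K+\eps|v|^2\,.
\end{equation}
Moreover, there is an absolute constant $C_1$ such that
\begin{equation}\label{Eprime}
E'\le-D+C_1E^3\,.
\end{equation}
\end{lemma}

\begin{proof}
The formula for $L'$ follows from~\eqref{evol} and~\eqref{bc}. The first two inequalities in~\eqref{Kv} hold because $k$ vanishes at $x=0$ on each curve. At the junction $|v|-|k^i|\le|\lambda^i|\le|v|$, so each $\lambda^i$ lies within $K$ of $\pm|v|$. As a sum of three signs is odd, $\eps|v|^2=|\sum_i\lambda^i|\ge|v|-3K$.

By~\eqref{evol} and an integration by parts,
$$
\frac{d}{dt}\sum_i\int_{\Gamma^i}|k|^2ds=-2D+\sum_i\int_{\Gamma^i}|k|^4ds+\sum_i\bigl(2\langle k^i,\tau^i_t\rangle-\lambda^i|k^i|^2\bigr)\Big|_{x=1}\,.
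$$
Since $\tau^i_t$ is normal, at $x=1$ we have $\sum_i\langle k^i,\tau^i_t\rangle=\langle v,\sum_i\tau^i_t\rangle=-\eps\langle v,v_t\rangle$. Hence
$$
E'\le-2D+EK^2+3|v|K^2\le-2D+4EK^2+9K^3\le-2D+8E^{3/2}D^{1/2}+9(4ED)^{3/4}\,,
$$
and Young's inequality gives~\eqref{Eprime}.
\end{proof}

We fix $c_0=\min\{1/4,1/(4C_1)\}$. Integrating~\eqref{Eprime}, for $\Lambda>0$ we obtain
\begin{equation}\label{life}
E(t_0)\le\Lambda\quad\Longrightarrow\quad E\le2\Lambda\ \text{ on }[t_0,t_0+c_0\Lambda^{-2}]\,.
\end{equation}

\begin{lemma}\label{data}
For every triod $\TT_0$ there are $\eps_j\to0$ and admissible data whose lifts, suitably parametrized, converge uniformly to the curves of $\TT_0$, with convergence of the lengths. If $\TT_0$ is balanced, we can also require that $E_j(0)\to E(\TT_0)$.
\end{lemma}

\begin{proof}
For the first claim, approximate the curves by inscribed polygons, parametrized smoothly so as to be constant near the vertices and the ends. These data are admissible for every $\eps$, and we take $\eps$ small.

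Let $\TT_0$ be balanced with positive lengths, and parametrize its curves on $[0,1]$ with constant speed. Approximate $\gamma^i_{xx}$ in $L^2$ by functions in $C_c^\infty(0,1)$ with the same moment $\int_0^1x\gamma^i_{xx}\,dx$. This gives smooth regular curves, affine near the ends and close to $\gamma^i$ in $H^2$, with the same ends and the same tangents $e^i$. Reparametrize them, affinely near the ends, so that they have a common speed $a$ at $x=1$. The resulting datum is admissible for every $\eps$, with $v(0)=0$. As $\eps\to0$ the length and the energy of the lifts converge to those of the curves.

Finally let $\TT_0$ be balanced with $L^3=0$. After a small perturbation in $H^2$ we may assume $|e^1+e^2|<1$. Treat the first two curves as before, and set
$$
z=-\frac{a\,(e^1+e^2)}{\sqrt{\eps^2+a^2}}\,,\qquad y=\frac{\eps z}{\sqrt{1-|z|^2}}\,,\qquad u^3(x)=P^3+xy\,.
$$
Add $\chi(x)y$ to the first two curves, where $\chi$ is a fixed smooth function equal to $0$ near $x=0$ and to $1$ near $x=1$. The datum is admissible, its third curve is straight, and $y\to0$ as $\eps\to0$.
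\end{proof}

\begin{lemma}\label{compact}
Consider solutions of~\eqref{approx} with $\eps_j\to0$, such that $L_j$ and $E_j$ are uniformly bounded on a compact interval $I$. Then a subsequence converges to a strong solution on $I$. The lengths, the junctions and the arclength parametrizations converge uniformly, the curvatures converge in $L^2_{\rm loc}(Q^i)$, and $E(t)\le\liminf_jE_j(t)$ for every $t\in I$.
\end{lemma}

\begin{proof}
By~\eqref{Eprime}, $D_j$ is bounded in $L^1(I)$. By~\eqref{Kv}, $K_j$ and $v_j$ are then bounded in $L^4(I)$. So is $(L^i_j)'=\lambda^i_j(1,\cdot)-\int_{\Gamma^i_j}|k|^2ds$. Thus the lengths and the junctions are bounded in $W^{1,4}(I)$.

In arclength from $x=0$, the lifted curves solve~\eqref{eqn}. Hence $\Gamma_{ss}$ and $\Gamma_t$ are bounded in $L^2$ uniformly in time, and $\Gamma_{sss}=\nabla k-|k|^2\tau$ is bounded in $L^2$ of space--time. Extend the curves by the value at the junction for $s>L^i_j(t)$. The extensions are $1$--Lipschitz in $s$, with time derivatives bounded in $L^2$, so a subsequence converges uniformly. The limit lies in $\R^n$, because the first coordinate is at most $\eps_j$.

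At each time, the $H^2$ bound gives $C^1$ convergence up to both ends of every curve with positive limit length. In particular the limit curves are parametrized by arclength. They form a balanced triod, since $|\sum_i\Pi\tau^i_j|=\eps_j|v_j|\le\sqrt{\eps_jE_j}\to0$ at the junction and $|\Pi\tau^i_j|\le1$.

On each rectangle $[0,a]\times I'$ with $a<\min_{I'}L^i$, interpolation with the bound on $\Gamma_{sss}$ shows that $k_j\to k$ in $L^2$. So~\eqref{eqn} and the condition $k(0,t)=0$ pass to the limit. The remaining bounds follow by lower semicontinuity.
\end{proof}

\begin{prop}\label{local}
Let $\TT_0$ be a balanced triod with length $L_0$ and energy $E_0$.
\begin{enumerate}
\item[(a)] If $E_0<\Lambda$, a strong solution starting from $\TT_0$ exists on $[0,c_0\Lambda^{-2}]$ and satisfies $E\le2\Lambda$.
\item[(b)] If $L_0E_0\le c_0$, it exists for all times and, with an absolute constant $C$,
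$$
E(t)\le E_0\,e^{-t/(4L_0^2)}\,,\qquad\mathrm{dist}(\TT_t,\TT_*)\le CL_0\,e^{-t/(8L_0^2)}\,.
$$
\end{enumerate}
\end{prop}

\begin{proof}
Take the solutions of~\eqref{approx} with the data of Lemma~\ref{data}. Statement (a) follows from~\eqref{life} and Lemma~\ref{compact}.

In case (b) we have $4C_1L_0^2E_j(0)^2<1$ for $j$ large. Suppose that $4C_1L_0^2E_j^2\le1$ at some time. For $j$ large this implies $\eps_j|v_j|\le\sqrt{\eps_jE_j}\le1/2$, so~\eqref{Kv} gives
$$
|v_j|\le6K_j\,,\qquad E_j\le(L_j+36\eps_j)K_j^2\le2L_0^2D_j\,.
$$
Then $C_1E_j^3\le E_j/(4L_0^2)\le D_j/2$, and by~\eqref{Eprime}
$$
E_j'\le-D_j/2\le-E_j/(4L_0^2)\,.
$$
Therefore the assumption persists, and these inequalities hold for all times. They imply $E_j(t)\le E_j(0)e^{-t/(4L_0^2)}$ and $\int_t^\infty D_j\le2E_j(t)$. By H\"older's inequality,
$$
\int_t^\infty|v_j|\le6\sqrt2\,\Bigl(\int_t^\infty E_j^{1/3}\Bigr)^{3/4}\Bigl(\int_t^\infty D_j\Bigr)^{1/4}\le CL_0^{3/2}E_j(0)^{1/2}e^{-t/(8L_0^2)}\,.
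$$
Lemma~\ref{compact} and a diagonal argument give a global strong solution with the stated decay of $E$. Its junction tends to a point $O_\infty$, and $|O(t)-O_\infty|\le CL_0e^{-t/(8L_0^2)}$.

The total curvature tends to zero, so the curves converge to the segments from $P^i$ to $O_\infty$. Any limit point of the vectors $e^i(t)$ shows that these segments are balanced. Hence $O_\infty=O_*$. Finally, the difference $g:[0,1]\to\R^n$ between the constant speed parametrizations of $\gamma^i$ and of the corresponding segment of $\TT_*$ satisfies
$$
g(0)=0\,,\qquad g(1)=O(t)-O_*\,,\qquad\|g''\|_{L^2}^2\le L_0^3E(t)\,.
$$
This gives the estimate on the distance.
\end{proof}

\section{Proof of Theorem~\ref{main}}

We first construct a generalized flow. Afterwards we use only Definition~\ref{defgen} and the results on strong solutions, so the conclusions hold for every generalized flow.

\begin{prop}\label{exist}
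Every triod $\TT_0$ is the initial datum of a generalized flow.
\end{prop}

\begin{proof}
Take the solutions of~\eqref{approx} with the data of Lemma~\ref{data}. The functions $L_j$ are nonincreasing and uniformly bounded. By Helly's theorem we may assume that they converge pointwise to a nonincreasing function $\overline L$.

Let $J$ be the set of times $t>0$ having a neighborhood on which the $E_j$ are uniformly bounded. We add $t=0$ if $\TT_0$ is balanced; in that case~\eqref{life} gives such a bound near $0$. If $\overline L(t_1)-\overline L(t_2)<\Lambda(t_2-t_1)$ for some $t_1<t_2$, then for each large $j$ we have $E_j\le\Lambda$ somewhere in $[t_1,t_2]$, because $L_j'=-E_j$. By~\eqref{life},
\begin{equation}\label{crit}
\overline L(t_1)-\overline L(t_2)<\Lambda(t_2-t_1)\quad\Longrightarrow\quad(t_2,\,t_1+c_0\Lambda^{-2})\subset J\,.
\end{equation}
If $\overline L$ is differentiable at $t>0$, we apply this with $\Lambda=|\overline L{}'(t)|+1$, $t_1=t-2h$, $t_2=t-h$ and $h$ small, and get $t\in J$. Thus $J$ has full measure.

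By Lemma~\ref{compact}, a diagonal subsequence converges to a strong solution on every component of $J$, with $L=\overline L$. Let $b$ be the right end of a bounded component, and suppose that $E(t)$ does not tend to $+\infty$ as $t\uparrow b$. By Propositions~\ref{local}(a) and~\ref{unique}, $E$ is then bounded in a left neighborhood of $b$. By~\eqref{Lprime}, we can apply~\eqref{crit} with a fixed $\Lambda$, $t_1=b-2h$ and $t_2=b-h$. This gives $b\in J$, a contradiction. So (G1) holds.

For the approximating solutions, with $\varphi$ evaluated at the projected points,
$$
\frac d{dt}\sum_i\int_{\Gamma^i}\varphi\,ds=\sum_i\int_{\Gamma^i}\bigl(\varphi_t+\langle\nabla\varphi,\Pi k\rangle-\varphi|k|^2\bigr)\,ds-\eps|v|^2\varphi(O,t)\,,
$$
$$
\frac d{dt}\int_{u^i}\alpha=\int_{\Gamma^i}d\alpha(\Pi k,\Pi\tau)\,ds+\alpha_O(O')\,.
$$
The last term of the first identity is nonpositive. The last term of the second cancels in the difference of two curves. We integrate over $[t_1,t_2]$ and let $j\to\infty$.

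The terms at $t_1$ and $t_2$ converge by Lemmas~\ref{data} and~\ref{compact}, and the term quadratic in $k$ is lower semicontinuous. On compact subsets of $J$ the other terms converge by Lemma~\ref{compact}: the arcs of length $\eta$ next to the junction contribute at most $C\sqrt\eta$. The remaining set of times $A$ can be taken of arbitrarily small measure, and
$$
\int_A\sum_i\int_{\Gamma^i_j}|k|\,ds\,dt\le\int_A\sqrt{L_jE_j}\,dt\le L_j(0)\,|A|^{1/2}\,.
$$
This proves (G2) and (G3). The bounds $L\le L(0)$ and $\int_0^\infty E\le L(0)$ follow from those for the approximating solutions.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Consider any generalized flow starting from $\TT_0$. We may assume that the ball is centered at the origin.

We begin with (ii). Let $f:\R\to\R$ be smooth and convex, with $f=0$ on $(-\infty,0]$ and $0\le f'\le1$. Set $\varphi(x,t)=f(|x|^2+2t-\rho^2)$. Then $\varphi(\cdot,0)$ vanishes on $\TT_0$, and
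$$
\varphi_t=2f'\le\nabla^2\varphi(\tau,\tau)\,,\qquad|\nabla\varphi(P^i,t)|\le2\rho\,.
$$
By (G2) and~\eqref{firstvar}, $\int_{\TT_t}\varphi\,ds\le6\rho t$ for $t\in J$. Letting $f$ converge to the positive part, we obtain $(2t-\rho^2)L(t)\le6\rho t$, which is (ii).

In particular $L(t)\le6\rho$ for $t\ge\rho^2$, and (G2) with $\varphi=1$ gives $\int_{\rho^2}^\infty E\,dt\le6\rho$. So there is $t_0\in J$ with
$$
\rho^2\le t_0\le(1+37/c_0)\rho^2\,,\qquad E(t_0)\le\frac{c_0}{6\rho}\,.
$$
Then $L(t_0)E(t_0)\le c_0$, and $L(t_0)\le2L_*$ by Lemma~\ref{basic}. Proposition~\ref{local}(b) provides a global strong solution starting from $\TT_{t_0}$, with bounded energy. By Proposition~\ref{unique} and (G1), we have $[t_0,+\infty)\subset J$ and our flow coincides there with this solution. This proves (iii) and the inclusion $S\subset(0,C\rho^2)$.

If $\TT_0$ is balanced, uniqueness up to the first singular time follows in the same way from Proposition~\ref{unique} and (G1). To complete (i), let $a<b$ be the ends of a bounded component of $J$. For $t\in(a,b)$ we have
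$$
E(t)\ge\sqrt{\frac{c_0}{b-t}}\,,
$$
since otherwise Propositions~\ref{local}(a) and~\ref{unique} would keep $E$ bounded up to $b$. Integrating, and summing over the bounded components, we get
$$
\sum\sqrt{b-a}\le\frac{1}{2\sqrt{c_0}}\int_0^\infty E\,dt<+\infty\,.
$$
Suppose $S\neq\emptyset$, and remove the $N$ longest bounded components from $[0,\max S]$. What is left is a finite union of closed intervals covering $S$. As $J$ has full measure, the length of each of them is the sum of the lengths of the components it contains. Hence the sum of the square roots of their lengths is at most a tail of the series above, which tends to zero as $N\to\infty$. Thus $\HH^{1/2}(S)=0$.

We finally prove (iv). The distance in (iii) controls the $C^1$ distance of the constant speed parametrizations. Suppose that all the angles are less than $120$ degrees, so that $\ell_*>0$. For $t\ge t_*$, after enlarging $C$, the lengths are at least $\ell_*/2$, and the tangent of each curve stays within $1/10$ of the direction of the corresponding segment of $\TT_*$. Each curve is then simple, and the three curves lie in cones which meet only at their common vertex $O(t)$. So $\TT_t$ is embedded. It is smooth by the discussion following Definition~\ref{defstrong}.

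Suppose instead that the angle at $P^3$, say, exceeds $120$ degrees. Then $O_*=P^3$, and the directions $e^1_*,e^2_*$ of the two segments of $\TT_*$ satisfy $|e^1_*+e^2_*|<1$. By (iii), $|e^3(t)|=|e^1(t)+e^2(t)|<1$ after a time depending only on $\rho$ and on the endpoints. This forces $L^3(t)=0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
By Proposition~\ref{unique} and (G1), the smooth flow coincides on $[0,T)$ with any generalized flow having the same initial triod. In the first case of (iv), for $t\ge t_*$ the lengths are at least $\ell_*/2$ and $E$ is bounded. By the results of~\cite{MMN} and~\cite{GMP} recalled above, this excludes $t_*<T<+\infty$. In the second case one length vanishes at time $t_*$, so $T\le t_*$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{sharp}]
(a) Identify $\R^2$ with $\mathbb C$, and fix $r_0$ with $2t<r_0^2<\rho^2$. For an integer $N\geq1$, let $f$ be a smooth nondecreasing function on $[0,\rho]$, equal to $0$ on $[0,r_0]$ and to $2\pi N$ near $\rho$. The curve $r\mapsto re^{\mathrm if(r)}$ and its rotations by $\pm120$ degrees form a smooth embedded triod in the disk, straight near its ends. By uniqueness the flow keeps the rotational symmetry, so $O=0$ and the lengths are at least $\rho$. By~\cite{MMN} the flow is smooth for all times and stays in the disk.

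Orient the first curve from $O$ to its endpoint, and let $\theta$ be its tangent angle. Initially $\theta=f+\arctan(rf')\in[0,2\pi N+\pi/2]$. The angle solves a heat equation with drift, and $\theta_s=0$ at both ends because they are fixed. So $\theta$ stays in this interval. The integral $A=\frac12\int(x\,dy-y\,dx)$ along the curve satisfies
$$
A(0)\ge\pi Nr_0^2\,,\qquad|A'|=\Bigl|\int\theta_s\,ds\Bigr|\le2\pi N+\frac\pi2\,,\qquad A\le\frac{\rho L^1}2=\frac{\rho L}{6}\,.
$$
Hence $\rho L(t)\ge6\pi N(r_0^2-2t)-3\pi t$, which tends to $+\infty$ with $N$.

(b) Take $P^3=(0,-1)$ and $P^1,P^2=(\pm\sqrt3/2,1/2)$. Let $\TT_0$ be a smooth balanced triod in the unit disk, with positive lengths and symmetric with respect to the vertical axis, whose first curve has total signed curvature larger than $2\pi$. Suppose that a generalized flow starting from it has no singular times. Then it is a global strong solution, and it is symmetric by Proposition~\ref{unique}. So $O(t)$ lies on the axis and $L^1(t)>0$.

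The vector $e^2$ is the mirror image of $e^1$ and $|e^1+e^2|\le1$. Therefore $e^1$ is never vertical, and its angle varies by less than $\pi$. Next, (G2) and~\eqref{firstvar}, with $\varphi=f(|x|^2-1)$ and $f$ as in the proof of (ii), show that the flow stays in the closed disk. So the tangent at $P^1$ stays in a closed half--circle, and its angle varies by at most $\pi$. Thus the total signed curvature of the first curve changes by less than $2\pi$, and it cannot tend to zero. This contradicts Theorem~\ref{main}(iii).
\end{proof}

\begin{Remark}
The uniformity of (iii) gives a Liouville theorem: a strong solution defined on $(-\infty,0]$ and contained in a fixed ball is the stationary triod $\TT_*$. Indeed, one applies (iii) from the initial time $-N$ and lets $N\to\infty$.

The fact that the network is a triod is used in~\eqref{Kv} and in Proposition~\ref{unique}. In a network with two or more junctions, some curves may have no fixed end at which the curvature vanishes, and we do not know whether~\eqref{Eprime} still holds with a constant independent of the lengths.
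\end{Remark}

\end{document}
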